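# A linear proof of Bott periodicity for inclusions of symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mare and Quast proved that the inclusions $\mathrm{SO}_{16n}\subset \mathrm U_{16n}\subset \mathrm{Sp}_{16n}$ restrict to reflective inclusions between the three Bott chains, and that after eight steps these become the standard inclusions $\mathrm{SO}_n\subset \mathrm U_n$ and $\mathrm U_n\subset \mathrm{Sp}_n$. We give a short proof by linear algebra. One explicit linear map identifies the three eighth terms at once. The proof uses no classification theorem and does not need to identify the seven intermediate spaces.

## 1. The theorem

Let $\mathbb K$ be $\mathbb R$, $\mathbb C$ or $\mathbb H$. Give the matrix space $M_N(\mathbb K)$ the inner product $\operatorname{Re}\operatorname{tr}(X^*Y)$. All submanifolds carry the induced metric. Write $\mathrm U_N(\mathbb K)$ for the unitary group, that is, $\mathrm O_N$, $\mathrm U_N$ or $\mathrm{Sp}_N$. The standard inclusions between these groups come from $\mathbb R\subset\mathbb C\subset\mathbb H$.

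Let $\tau$ be complex conjugation on $M_N(\mathbb C)$, and let $\bar\tau(X)=\mathbf iX\mathbf i^{-1}$ on $M_N(\mathbb H)$. These isometric involutions have fixed sets $M_N(\mathbb R)$ and $M_N(\mathbb C)$. A submanifold is *reflective* if it is a component of the fixed set of an isometric involution.

A *Bott chain* is a sequence $P_0\supset\dots\supset P_\ell$ of compact connected totally geodesic submanifolds with base points $J_k\in P_k$, subject to the following conditions. The space $P_0$ is the identity component of $\mathrm U_N(\mathbb K)$, and $J_0=I$. For $k<\ell$, the point $-J_k$ lies in $P_k$, and $P_{k+1}$ is a component of maximal dimension of the set of midpoints of shortest geodesics in $P_k$ from $J_k$ to $-J_k$.

The orthogonal chain is built by choosing anticommuting complex structures as base points ([Mi, §24], [MQ, §2.2]). We allow any such choice. Let $N=16n$, let $\ell\ge 8$ be even, and fix
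$$J_1,\dots,J_\ell\in \mathrm O_N,\qquad J_i^2=-I,\qquad J_iJ_j=-J_jJ_i\quad(i\ne j).$$
The basic case is $\ell=8$. Put $J_0=I$ and $b(X,Y)=X^*Y+Y^*X$. For $0\le k\le\ell$ define
$$\Omega_k(\mathbb K)=\{X\in \mathrm U_N(\mathbb K): b(X,J_i)=0\text{ for }0\le i<k\}.$$
For $k\geq1$ this is the set of unitary $X$ that satisfy $X^2=-I$ and anticommute with $J_1,\dots,J_{k-1}$. Let $P_k(\mathbb K)$ be the component of $\Omega_k(\mathbb K)$ containing $J_k$.

**Theorem.** Let $n\ge1$.

**(a) Chains.** For each $\mathbb K$, the spaces $P_k(\mathbb K)$ form a Bott chain with base points $J_k$, and $P_{k+1}(\mathbb K)$ is reflective in $P_k(\mathbb K)$. The shortest geodesic from $J_k$ to $-J_k$ with midpoint $X\in P_{k+1}(\mathbb K)$ is
$$\gamma_X(t)=\cos(\pi t)\,J_k+\sin(\pi t)\,X,\qquad 0\le t\le 1.$$

**(b) Inclusions.** We have $P_k(\mathbb R)\subset P_k(\mathbb C)\subset P_k(\mathbb H)$. The involutions $\tau$ and $\bar\tau$ preserve $P_k(\mathbb C)$ and $P_k(\mathbb H)$ respectively. The components through $J_k$ of their fixed sets there are $P_k(\mathbb R)$ and $P_k(\mathbb C)$. These inclusions commute with the inclusions $P_{k+1}\subset P_k$ and with the Bott maps $X\mapsto\gamma_X$.

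**(c) Periodicity.** There is a real-linear map $\Phi:M_n(\mathbb H)\to M_N(\mathbb H)$ with $|\Phi(A)|=4|A|$ and $\Phi(I)=J_8$ such that
$$\Phi(\mathrm U_n(\mathbb K))=\Omega_8(\mathbb K)\qquad\text{for }\mathbb K=\mathbb R,\mathbb C,\mathbb H.$$
Hence, when the metric of the source is multiplied by $16$, $\Phi$ is an isometry of triples
$$(\mathrm{SO}_n\subset \mathrm U_n\subset \mathrm{Sp}_n)\ \longrightarrow\ \big(P_8(\mathbb R)\subset P_8(\mathbb C)\subset P_8(\mathbb H)\big).$$

**(d) Later terms.** The rule $J_{8+k}=\Phi(J'_k)$ is a bijection between continuations of $J_1,\dots,J_8$ and systems $J'_1,J'_2,\dots$ of anticommuting complex structures in $\mathrm O_n$. If $P'_k(\mathbb K)\subset \mathrm U_n(\mathbb K)$ are the spaces defined by the $J'_k$, then $\Phi(P'_k(\mathbb K))=P_{8+k}(\mathbb K)$. Thus the whole diagram of inclusions repeats with period eight.

### Previous work

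The chains are due to Bott [Bo]. Their description by complex structures, including the geodesics $\gamma_X$, is due to Milnor [Mi, §24]. Quast [Qu] extended that description to other matrix groups. Eschenburg and Hanke [EH1, EH2] treat it uniformly in $\mathbb K$ and relate Clifford modules to great spheres in matrix space.

The theorem on inclusions is due to Mare and Quast [MQ], whose spaces $P_k,\tilde P_k,\bar P_k$ are our $P_k(\mathbb R),P_k(\mathbb C),P_k(\mathbb H)$, with the same metrics. Parts (a) and (b) contain their Theorems 3.4 and 3.5 and Remark 3.6. Part (c) contains their Theorems 4.1 and 4.3, and (d) is their Remark 4.5.

Theirs is the only proof I know of. It has three stages.

1. The inclusions are constructed using the theory of poles and centrioles, root systems, Takeuchi's theorem on fundamental groups, and a uniqueness theorem for centrioles.
2. The isometry types of the eighth terms are found by working down the chains.
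3. The eighth inclusion is recognized indirectly. One splits off the centre of a Lie triple, applies Leung's description of the isometric involutions of a simple Lie group, and uses the classification of involutive automorphisms of $\mathrm{SU}_n$. The symplectic inclusion needs an analogous argument.

### What is new

The contribution is the proof. Stages 2 and 3 are replaced by the formula
$$\Phi(A)=\Delta\Big(\frac{A+A^*}{2}\Big)\,J_8+\Delta\Big(\frac{A-A^*}{2}\Big)\,J_1J_2\cdots J_8, \tag{1}$$
where $\Delta(A)=\operatorname{diag}(A,\dots,A)$ in a suitable real orthonormal basis. The formula does not depend on $\mathbb K$, so it respects the inclusions automatically. Stage 1 is replaced by the geometry of a round sphere and one trace computation.

The conclusion is also slightly stronger: a single linear isometry serves for both inclusions. Small $n$ needs no separate care, whereas the argument in [MQ, §4.1] uses that $\mathrm{SO}_n$ is semisimple.

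The algebraic devices are classical. Lemma 1 is a form of the isomorphism $\mathrm{Cl}_8\cong M_{16}(\mathbb R)$ [ABS]. We prove it directly, splitting space by commuting products of the $J_i$ as Milnor does. Our four products come from the standard generator matrix of the extended Hamming code. Multiplication by the volume element, used in Lemma 2, is a standard device for Clifford algebras. The use of characters for such matrix systems goes back to Eckmann [Ec].

### Two elementary identities

For $S\subset\{1,\dots,\ell\}$, let $J_S$ be the product of the $J_i$, $i\in S$, in increasing order. For $1\le i\le \ell$, counting transpositions gives
$$J_iJ_S=(-1)^{|S\setminus\{i\}|}J_SJ_i,\qquad J_S^2=(-1)^{|S|(|S|+1)/2}I. \tag{2}$$
So if $|S|$ is $4$ or $8$, then $J_S$ is a symmetric involution. It anticommutes with $J_i$ for $i\in S$ and commutes with the other $J_i$.

For unitary $X,Y$ and real $c,s$ with $c^2+s^2=1$,
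$$(cX+sY)^*(cX+sY)=I+cs\,b(X,Y). \tag{3}$$
In particular, $b(X,Y)=0$ if and only if $(X+Y)/\sqrt2$ is unitary.

## 2. Periodicity: proof of (c) and (d)

Let $\mathcal A_m(\mathbb K)$ be the real algebra of matrices in $M_N(\mathbb K)$ that commute with $J_1,\dots,J_m$. It is closed under $X\mapsto X^*$.

**Lemma 1.** There is an orthonormal basis of $\mathbb R^N$ in which, for all three $\mathbb K$,
$$\mathcal A_8(\mathbb K)=\{\Delta(A):A\in M_n(\mathbb K)\},\qquad \Delta(A)=\operatorname{diag}(A,\dots,A)\quad(16\text{ blocks}).$$

*Proof.* Consider the symmetric involutions
$$T_1=J_1J_6J_7J_8,\quad T_2=J_2J_5J_7J_8,\quad T_3=J_3J_5J_6J_8,\quad T_4=J_4J_5J_6J_7.$$
Any two share exactly two factors, so they commute. We have $T_2T_3T_4=\pm J_2J_3J_4J_5$, and the other triple products give $J_6,J_7,J_8$ in the same way. Hence $T_1,\dots,T_4,J_1,\dots,J_4$ generate the same algebra as $J_1,\dots,J_8$.

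Let $W\subset\mathbb R^N$ be the common fixed space of the $T_a$. For $a\le4$, the matrix $J_a$ anticommutes with $T_a$ and commutes with the other three. So for $S\subset\{1,2,3,4\}$, the space $J_SW$ is the joint eigenspace on which $T_a=-1$ exactly when $a\in S$. Thus $\mathbb R^N$ is the orthogonal sum of the sixteen spaces $J_SW$, and $\dim W=n$.

Choose an orthonormal basis $w_1,\dots,w_n$ of $W$, and use the basis $(J_Sw_r)$ of $\mathbb R^N$. In this basis all $n\times n$ blocks of $T_a$ and $J_a$, $a\le 4$, are $0$ or $\pm I_n$. Hence every $\Delta(A)$ lies in $\mathcal A_8(\mathbb K)$.

Conversely, let $X\in\mathcal A_8(\mathbb K)$. It commutes with the $T_a$, so it preserves $W\otimes\mathbb K$ and acts there by some matrix $A$. Since $XJ_Sw_r=J_SXw_r$, we get $X=\Delta(A)$. ∎

The theorem needs only the case $m=8$ of the next lemma. The case $m=4$ is used in Section 4.

**Lemma 2.** Let $m\in\{4,8\}$ and $\Gamma=J_1\cdots J_m$. Let $L$ be the space of skew-Hermitian matrices in $M_N(\mathbb K)$ that anticommute with $J_1,\dots,J_{m-1}$. Write $A\in\mathcal A_m(\mathbb K)$ as $A=B+C$ with $B^*=B$ and $C^*=-C$, and put
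$$\varphi(A)=BJ_m+C\,\Gamma.$$
Then $\varphi$ is a linear isometry of $\mathcal A_m(\mathbb K)$ onto $L$, and $\varphi(A)$ is unitary if and only if $A$ is. Consequently $\varphi$ maps the unitary group of $\mathcal A_m(\mathbb K)$ onto $\Omega_m(\mathbb K)=L\cap \mathrm U_N(\mathbb K)$.

*Proof.* Conjugation by $J_m$ is an orthogonal involution of $L$. So $L=L^+\oplus L^-$ orthogonally, where the elements of $L^+$ commute with $J_m$ and those of $L^-$ anticommute with it.

A matrix anticommutes with $J_1,\dots,J_{m-1}$ and commutes with $J_m$ exactly when it has the form $BJ_m$ with $B\in\mathcal A_m(\mathbb K)$. It is then skew-Hermitian exactly when $B^*=B$.

Likewise, by (2), a matrix anticommutes with all of $J_1,\dots,J_m$ exactly when it has the form $C\Gamma$ with $C\in\mathcal A_m(\mathbb K)$. It is then skew-Hermitian exactly when $C^*=-C$.

Thus $\varphi$ maps the Hermitian and skew-Hermitian parts of $\mathcal A_m(\mathbb K)$, which are orthogonal, isometrically onto $L^+$ and $L^-$.

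From $J_m^2=-I$, $\Gamma^2=I$ and $\Gamma J_m=-J_m\Gamma$ we obtain
$$\varphi(A)^*\varphi(A)=-\varphi(A)^2=(B^2-C^2)-(BC-CB)J_m\Gamma.$$
The first term on the right commutes with $J_m$, and the second anticommutes with it. So $\varphi(A)$ is unitary if and only if $B^2-C^2=I$ and $BC=CB$. The same two equations say that $A$ is unitary, because
$$A^*A=(B^2-C^2)+(BC-CB),\qquad AA^*=(B^2-C^2)-(BC-CB).\qquad∎$$

**Proof of (c).** Take $m=8$ and $\Phi=\varphi\circ\Delta$, which is the map (1). The map $\Delta$ preserves products and adjoints, and multiplies norms by $4$. By Lemmas 1 and 2, $\Phi$ multiplies norms by $4$ and maps $\mathrm U_n(\mathbb K)$ onto $\Omega_8(\mathbb K)$ for each $\mathbb K$. Since $\Phi(I)=J_8$, it maps the identity component onto $P_8(\mathbb K)$. ∎

**Proof of (d).** The map $\Phi$ is linear, and $\Phi(A)$ is unitary exactly when $A$ is. By (3), for unitary $A,A'$,
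$$b(A,A')=0\iff b(\Phi(A),\Phi(A'))=0.$$
Now $J'_1,J'_2,\ldots\in \mathrm O_n$ are anticommuting complex structures exactly when $b$ vanishes on all pairs from $I,J'_1,J'_2,\dots$. Continuations of $J_1,\dots,J_8$ are described by the same condition on $J_8,J_9,\ldots\in\Omega_8(\mathbb R)$. This gives the bijection. The same equivalence shows that $\Phi$ maps the set $\Omega'_k(\mathbb K)$ defined by the $J'_i$ onto $\Omega_{8+k}(\mathbb K)$. Now take the components of the base points. ∎

## 3. The chains: proof of (a) and (b)

We omit $\mathbb K$ when it is fixed. The geodesic symmetry of $\mathrm U_N(\mathbb K)$ at $g$ is the restriction of the linear isometric involution $s_g(X)=gX^*g$. Multiplying on the left by $g^*$ shows that
$$s_g(X)=-X\iff b(X,g)=0. \tag{4}$$
So $\Omega_k$ is the common fixed set in $\mathrm U_N(\mathbb K)$ of the isometries $\rho_i=-s_{J_i}$, $0\le i<k$. Its components are therefore compact totally geodesic submanifolds, and hence symmetric spaces. Their tangent vectors are the tangent vectors of the group fixed by these $\rho_i$.

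**Lemma 3.** Let $k<\ell$. Then $-J_k\in P_k$, and the shortest geodesics $[0,1]\to P_k$ from $J_k$ to $-J_k$ are exactly the curves $\gamma_X$ with $X\in\Omega_{k+1}$. In particular, their set of midpoints is $\Omega_{k+1}$.

*Proof.* Let $X\in\Omega_k$. The linear equations $b(\,\cdot\,,J_i)=0$, $i<k$, hold along $\gamma_X$. By (3), $\gamma_X$ therefore lies in $\Omega_k$, and hence in $P_k$, if and only if $X\in\Omega_{k+1}$. In that case the trace of $b(X,J_k)=0$ shows that $X$ is orthogonal to $J_k$. So $\gamma_X$ is a great semicircle of the round sphere of radius $\sqrt N$ in $M_N(\mathbb K)$. At least one such $X$ exists, namely $J_{k+1}$.

All of $P_k$ lies in this sphere, and the shortest paths between antipodal points of a sphere are the great semicircles. So the shortest paths in $P_k$ from $J_k$ to $-J_k$ are exactly the great semicircles between these points that stay in $P_k$. Each of them equals $\gamma_X$, where $X\in\Omega_k$ is its midpoint. ∎

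It remains to check that our components are the ones prescribed in a Bott chain.

**Lemma 4.** For $1\le k\le\ell$, $P_k$ has maximal dimension among the components of $\Omega_k$. For $\mathbb K=\mathbb C$ it is the only such component.

*Proof.* Let $J\in\Omega_k$, and put $(E_1,\dots,E_k)=(J_1,\dots,J_{k-1},J)$. The products $E_S$ obey (2). Let $\mathfrak g$ be the space of skew-Hermitian matrices.

The tangent space of the group at $J$ is $\{X:b(X,J)=0\}$. So $T_J\Omega_k$ consists of the $X\in\mathfrak g$ that anticommute with $E_1,\dots,E_k$. The maps $\operatorname{Ad}E_i$ are commuting involutions of $\mathfrak g$, so this space is the image of the projection $\prod_i\frac12(1-\operatorname{Ad}E_i)$. Taking the trace gives
$$\dim T_J\Omega_k=2^{-k}\sum_{S\subset\{1,\dots,k\}}(-1)^{|S|}\chi(E_S),$$
where $\chi$ is the character of the adjoint representation.

For $\mathbb K=\mathbb R,\mathbb C,\mathbb H$, the complexification of $\mathfrak g$ is $\Lambda^2\mathbb C^N$, $\operatorname{End}\mathbb C^N$, $S^2\mathbb C^{2N}$ respectively. Hence
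$$\chi(g)=\alpha\,|\operatorname{tr}g|^2+\beta\operatorname{tr}(g^2),\qquad(\alpha,\beta)=(\tfrac12,-\tfrac12),\ (1,0),\ (\tfrac12,\tfrac12),$$
where in the quaternionic case traces are taken on $\mathbb C^{2N}$.

By (2), $E_S^2$ does not depend on $J$. If $|S|$ is even and positive, then $E_S$ anticommutes with each of its factors, so its trace is zero. Therefore
$$\dim T_J\Omega_k=c-2^{-k}\alpha\sum_{|S|\text{ odd}}|\operatorname{tr}E_S|^2,$$
with $c$ independent of $J$.

Now take $J=J_k$. Since $\ell$ is even, each set $S$ of odd size omits some $i\in\{1,\dots,\ell\}$. Then $J_i$ anticommutes with $J_S$, so $\operatorname{tr}J_S=0$. Thus the dimension is maximal at $J_k$.

Finally, let $\mathbb K=\mathbb C$ and suppose the dimension is maximal at $J$. Then $\operatorname{tr}E_S=0=\operatorname{tr}J_S$ for all nonempty $S\subset\{1,\dots,k\}$. The two systems thus give unitary representations, with the same character, of the finite group generated by $k$ anticommuting square roots of $-1$. So some $g\in \mathrm U_N$ commutes with $J_1,\dots,J_{k-1}$ and satisfies $gJ_kg^{-1}=J$. By the spectral theorem, $g=e^Y$ for a skew-Hermitian $Y$ that is a polynomial in $g$. The path $e^{tY}J_ke^{-tY}$ joins $J_k$ to $J$ in $\Omega_k$. ∎

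**Proof of (a).** By Lemmas 3 and 4, only reflectivity remains. The linear map $\rho_k$ preserves the unitary group and, by (4), fixes $J_0,\dots,J_{k-1}$. By (3) it preserves $\Omega_k$. It sends $J_k$ to $-J_k\in P_k$, so it preserves $P_k$. Its fixed set in $P_k$ is $\Omega_{k+1}$, of which $P_{k+1}$ is a component. ∎

**Proof of (b).** By definition,
$$\Omega_k(\mathbb R)=\Omega_k(\mathbb C)\cap M_N(\mathbb R),\qquad \Omega_k(\mathbb C)=\Omega_k(\mathbb H)\cap M_N(\mathbb C).$$
Taking components through $J_k$ gives the inclusions. Since $\tau$ fixes every $J_i$, it preserves $\Omega_k(\mathbb C)$ and $P_k(\mathbb C)$. Its fixed set in $P_k(\mathbb C)$ contains $P_k(\mathbb R)$ and is contained in $\Omega_k(\mathbb R)$. The component of that fixed set through $J_k$ is therefore $P_k(\mathbb R)$. The same argument applies to $\bar\tau$, with $(\mathbb C,\mathbb H)$ in place of $(\mathbb R,\mathbb C)$.

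The compatibility statements hold because all the inclusions are inclusions of subsets of $M_N(\mathbb H)$, and the formula for $\gamma_X$ does not depend on $\mathbb K$. ∎

This completes the proof of the theorem.

**Comparison with the definitions in [MQ].** Since $s_g=s_{-g}$, the point $-J_k$ is a *pole* of $(P_k,J_k)$. The midpoint $X$ of any geodesic in $P_k$ from $J_k$ to $-J_k$, shortest or not, satisfies $s_X(J_k)=-J_k$. By (4) it lies in $\Omega_{k+1}$. So $\Omega_{k+1}$ is the *centrosome* of [MQ], and its components are the *s-centrioles*.

Lemma 4 shows that whenever [MQ] prescribes the top-dimensional component, that component is ours. Where the orthogonal or symplectic chain allows a choice between components of equal dimension, we take the one containing $J_{k+1}$, as is necessary for the inclusions to hold.

## 4. Complements

Nothing in this section is needed for the theorem. It treats the half period, the intermediate inclusions and the application to homotopy groups.

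### The half period

The following is [MQ, Remark 4.4].

**Proposition 5.** Up to a constant rescaling of the metric, the triple $P_4(\mathbb R)\subset P_4(\mathbb C)\subset P_4(\mathbb H)$ is isometric to the standard triple $\mathrm{Sp}_{2n}\subset \mathrm U_{4n}\subset \mathrm{SO}_{8n}$.

*Proof.* Let $V\subset\mathbb R^N$ be the fixed space of $\Gamma=J_1J_2J_3J_4$. Then $\mathbb R^N=V\oplus J_1V$ orthogonally. The anticommuting complex structures $J_1J_2$ and $J_1J_3$ preserve $V$ and make it a right quaternionic space $\mathbb H^{2n}$. Together with $\Gamma$ and $J_1$, they generate the same algebra as $J_1,\dots,J_4$. So restriction to $V$ is a $*$-isomorphism $\mathcal A_4(\mathbb R)\to\operatorname{End}_{\mathbb H}V$. Its inverse extends $X$ by the rule $X(J_1v)=J_1Xv$.

Since the $J_i$ are real, $\mathcal A_4(\mathbb K)=\mathcal A_4(\mathbb R)\otimes_{\mathbb R}\mathbb K$. The usual isomorphism $\mathbb H\otimes_{\mathbb R}\mathbb H\cong M_4(\mathbb R)$ gives a $*$-isomorphism
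$$\mathcal A_4(\mathbb H)\to\operatorname{End}_{\mathbb R}V,\qquad X\otimes q\mapsto\big(v\mapsto (Xv)\bar q\big).$$
The subalgebras $\mathcal A_4(\mathbb C)$ and $\mathcal A_4(\mathbb R)$ are the commutants of $1\otimes\mathbf i$ and $1\otimes\mathbb H$. They therefore map onto $\operatorname{End}_{\mathbb C}V$ and $\operatorname{End}_{\mathbb H}V$. The isomorphism scales norms by a constant, because all traces on $\operatorname{End}_{\mathbb R}V$ are proportional. Now apply Lemma 2 with $m=4$ and take identity components. ∎

### The intermediate inclusions

Let $H_k(\mathbb K)$ be the unitary group of $\mathcal A_k(\mathbb K)=\mathcal A_k(\mathbb R)\otimes_{\mathbb R}\mathbb K$. For $k\ge1$, the group $H_{k-1}(\mathbb K)$ acts on $\Omega_k(\mathbb K)$ by conjugation, and the stabilizer of $J_k$ is $H_k(\mathbb K)$.

If $X$ is tangent to $\Omega_k$ at $J_k$, then $Y=\frac12J_kX$ is a skew-Hermitian element of $\mathcal A_{k-1}(\mathbb K)$, and $[Y,J_k]=X$. So the compact orbit of $J_k$ is open. We recover the familiar description of $P_k(\mathbb K)$ as the base component of $H_{k-1}(\mathbb K)/H_k(\mathbb K)$; compare [SCR, §II].

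In this description, every inclusion in (b) is induced by extension of scalars. This is a uniform description of the inclusions listed case by case in [MQ, Tables 5 and 6].

### Homotopy groups

Here we use Bott's theorem, as [MQ] does. It states that for fixed $i\ge1$, sufficiently large $n$ and $0\le k\le7$, the map $X\mapsto\gamma_X$ induces an isomorphism
$$\pi_i(P_{k+1}(\mathbb K))\cong\pi_{i+1}(P_k(\mathbb K));$$
see [Bo] and [Mi, §§23–24].

Close the paths $\gamma_X$ to loops by returning along the real path $\gamma_{J_{k+1}}$. By (b), the isomorphisms then commute with the inclusions. Composing eight of them and applying (c) identifies the sequence
$$\pi_i(\mathrm{SO}_n)\to\pi_i(\mathrm U_n)\to\pi_i(\mathrm{Sp}_n)$$
with
$$\pi_{i+8}(\mathrm{SO}_{16n})\to\pi_{i+8}(\mathrm U_{16n})\to\pi_{i+8}(\mathrm{Sp}_{16n}).$$
In degrees $0$ and $8$ both stable maps vanish, since $\pi_0(\mathrm U)=\pi_8(\mathrm U)=0$. So the stable maps $\pi_i(\mathrm O)\to\pi_i(\mathrm U)\to\pi_i(\mathrm{Sp})$ have period eight, which is [MQ, Theorems 5.3 and 5.6].

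Composing only $k$ of the isomorphisms identifies the maps at stage $k$ in degree $i\geq 1$ with those at stage $0$ in degree $i+k$. These are therefore periodic as well.
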